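\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The $38$-dimensional cube has a non-shellable triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex set of the $d$-dimensional cube is shown to have a non-shellable triangulation whenever $d\geq38$. The same conclusion is reached for large hypersimplices and for the products of three simplices of dimensions at least $2$, $33$, and $43$.
\end{abstract}

\section{Introduction}

In dimension at most $3$, a triangulation of the cube that uses no point other than its vertices is always regular \cite{deL96,DRS10}. It is therefore shellable, as are all regular triangulations \cite{BM71,DRS10}. Regularity is lost in dimension $4$, as shown by De Loera \cite{deL96}. Shellability is a much weaker property, though, and whether every triangulation of the vertex set of a cube is shellable seems to have remained open. Non-shellable triangulations of convex bodies have been known since Rudin's triangulation of a tetrahedron with $14$ vertices \cite{Rud58} (see \cite{Zie98} for a survey). Such examples are fragile: two barycentric subdivisions suffice to make any triangulation of a convex polytope shellable \cite{AB17}. Nor is it enough to find one of them among the vertices of a cube, because a shellable complex may well have non-shellable subcomplexes.

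The question is answered here in the negative. It is proven that $\{0,1\}^d$ has a non-shellable triangulation for every $d\geq38$. Denote by $\Delta_n$ the vertex set of an $n$-dimensional simplex. The same construction gives non-shellable triangulations of $\Delta_a\times\Delta_b\times\Delta_c$ when $a\geq2$, $b\geq33$, and $c\geq43$, and of the set of the points of $\{0,1\}^n$ with exactly $k$ non-zero coordinates when $38\leq k\leq n-38$. No computer assistance is needed.

The proof exhibits $48$ simplices, none of which can come after the other $47$ in a shelling. They are first found in a triangulation of a $14$-dimensional Lawrence polytope, built from twelve planes, two through each edge of a tetrahedron. Three flips are performed at each corner of this tetrahedron, after which every one of the $48$ simplices lies between two others along some line of the arrangement. The resulting obstruction only involves the links of boundary faces of codimension $2$. For this reason, it survives when the Lawrence polytope is suspended until it fits in a cube, regardless of how the rest of the cube is then triangulated.

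Several ingredients come from earlier work. The three flips at a corner are a variant of the non-Euclidean oriented matroid of Edmonds, Fukuda, and Mandel \cite[Section 10.4]{BLSWZ99}. The idea of arranging such corners with tetrahedral symmetry is taken from the oriented matroids of Richter-Gebert \cite{RG93} and of Mn\"ev and Richter-Gebert \cite{MRG93}. Arrangements are turned into triangulations by the Cayley trick \cite{HRS00}, and the suspension is the simplicial wedge of Provan and Billera \cite{PB80}. The properties of these constructions that are needed below are all proven along the way.

Definitions and standard facts are gathered in section \ref{se.2}. The obstruction to shellability is described in section \ref{se.3}, and a triangulation that carries it is constructed in section \ref{se.4}. This triangulation is transferred to cubes, hypersimplices, and products of simplices in section \ref{se.5}.

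\section{Preliminary definitions}\label{se.2}

A \emph{point configuration} is a finite subset $\A$ of a Euclidean space, considered up to injective affine maps. An \emph{affine dependence} of $\A$ is a map $\lambda:\A\rightarrow\R$, possibly zero, such that $\sum\lambda(a)=0$ and $\sum\lambda(a)a=0$. A \emph{triangulation} of $\A$ is a family $T$ of affinely independent subsets of $\A$, called its \emph{faces}, that is closed under taking subsets, whose convex hulls cover $\conv(\A)$, and such that
$$
\conv(s)\cap\conv(t)=\conv(s\cap t)
$$
for all $s$ and $t$ in $T$. These conditions say that each point of $\conv(\A)$ is, in exactly one way, a convex combination supported by a face of $T$. They can therefore be rephrased as follows.

\begin{proposition}\label{pr.1}
A family $T$ of subsets of $\A$, closed under taking subsets, is a triangulation of $\A$ if and only if for every map $\mu:\A\rightarrow[0,+\infty)$, there is exactly one affine dependence $\lambda$ of $\A$ such that $\mu+\lambda$ is non-negative and has its support in $T$.
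\end{proposition}

A \emph{ridge} of $T$ is a face obtained by removing one point from a maximal face. A ridge is contained in one or in two maximal faces, depending on whether or not it lies in the boundary of $\conv(\A)$. Two maximal faces that share a ridge are \emph{adjacent}. The \emph{link} of a face $t$ consists of the sets $s\setminus t$, where $s$ ranges over the faces that contain $t$. Three standard facts will be used (see \cite{DRS10}).
\begin{itemize}
\item[(A)] Any two maximal faces that contain a face $t$ are joined by a sequence of maximal faces containing $t$, in which consecutive terms are adjacent.
\item[(B)] Every triangulation of a subset of $\A$ is contained in a triangulation of $\A$, obtained by placing the remaining points one by one.
\item[(C)] Let $Z\subset\A$ support an affine dependence, unique up to scaling, whose coefficients are positive on $Z^+$ and negative on $Z^-=Z\setminus Z^+$. Assume that for some set $L$ disjoint from $Z$ and for every $z\in Z^+$, the only maximal face of $T$ that contains $Z\setminus\{z\}$ is $(Z\setminus\{z\})\cup L$. Replacing these maximal faces by the sets $(Z\setminus\{z\})\cup L$, where $z\in Z^-$, results in another triangulation of $\A$. This operation is called a \emph{flip}.
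\end{itemize}

A \emph{shelling} of $T$ is a linear ordering of its maximal faces with the following property: whenever $s$ precedes $t$, some maximal face that precedes $t$ and is adjacent to $t$ contains $s\cap t$. A triangulation is \emph{shellable} when it admits a shelling.

Now consider a finite set $H$ and, for each $h\in H$, two distinct points $q_h^+$ and $q_h^-$ of $\R^m$. Pick affinely independent points $\delta_h$, $h\in H$, in another space. The points
$$
p_h^+=(q_h^+,\delta_h)\mbox{ and }p_h^-=(q_h^-,\delta_h)
$$
form the \emph{Lawrence configuration} of the vectors $u_h=q_h^+-q_h^-$. Its affine dependences are exactly the maps that send $p_h^+$ to $\lambda_h$ and $p_h^-$ to $-\lambda_h$, where
$$
\sum_{h\in H}\lambda_hu_h=0.
$$
Up to an affine isomorphism, it thus only depends on the vectors $u_h$. The set $\{p_h^+,p_h^-\}$ is called the \emph{pair} with index $h$.

\section{First properties of Lawrence configurations and of their triangulations}\label{se.3}

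In this section, $\Lambda$ is the Lawrence configuration of at least four vectors $u_h$, $h\in H$, that span $\R^3$. The \emph{base} of a subset $s$ of $\Lambda$ is the set of the indices whose pair is contained in $s$. By the above description of the affine dependences, $s$ is affinely independent if and only if the vectors indexed by its base are linearly independent. Moreover, a subset of $\Lambda$ that misses a pair lies in the boundary of $\conv(\Lambda)$.

It follows that a maximal face $s$ of a triangulation of $\Lambda$ meets every pair and that its base has three elements. When $h$ is not in this base, $s$ will be called \emph{positive at $h$} if it contains $p_h^+$ and \emph{negative at $h$} if it contains $p_h^-$.

Subdivisions of $\Lambda$ can be obtained from arrangements of planes. Consider affine functions $f_h(y)=u_h\cdot y-c_h$ on $\R^3$. A point $y$ is a \emph{vertex} of their arrangement when the vectors $u_h$ such that $f_h(y)=0$ span $\R^3$. The arrangement is \emph{simple} when these vectors are linearly independent at every vertex. Denote
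$$
C(y)=\{p_h^+:f_h(y)\geq0\}\cup\{p_h^-:f_h(y)\leq0\}.
$$

\begin{proposition}\label{pr.2}
The sets $C(y)$, where $y$ ranges over the vertices of the arrangement, are the maximal cells of a polyhedral subdivision of $\Lambda$. In particular, two of them meet along a common face, spanned by their common points. If the arrangement is simple, this subdivision is a triangulation, and each triple that indexes linearly independent vectors is the base of exactly one of its maximal faces.
\end{proposition}
\begin{proof}
One can assume that $q_h^-=0$ and that the points $\delta_h$ form the canonical basis of $\R^H$. Lift $p_h^+$ to height $c_h$ and $p_h^-$ to height $0$. The affine functions on $\Lambda$ are of the form
$$
(z,t)\mapsto y\cdot z-\sum_{h\in H}m_ht_h.
$$
Such a function nowhere exceeds the heights if and only if $m_h\geq\max\{f_h(y),0\}$ for all $h$. It then agrees with the heights on a subset of $C(y)$, and on the whole of $C(y)$ when all these inequalities are equalities. Since $C(y)$ is full-dimensional precisely when $y$ is a vertex, the sets in the statement are the maximal cells of the regular subdivision defined by these heights. The base of $C(y)$ indexes the functions that vanish at $y$, and the last assertion follows.
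\end{proof}

The obstruction to shellability rests on the next observation, which holds for any point configuration of dimension at least $2$.

\begin{lemma}\label{lem.1}
Consider a shelling of a triangulation $U$ of a point configuration $\B$, a maximal face $s$ of $U$, and two distinct points $p$ and $q$ of $s$. If $s\setminus\{p,q\}$ is contained in a facet of $\conv(\B)$, then $s\setminus\{p\}$ and $s\setminus\{q\}$ cannot both be contained in maximal faces that precede $s$.
\end{lemma}
\begin{proof}
Denote $t=s\setminus\{p,q\}$. Projecting along the affine hull of $t$ turns the maximal faces that contain $t$ into a triangulation of a $2$-dimensional convex cone. As $t$ lies in a facet of $\conv(\B)$, this cone is contained in a half-plane. The link of $t$ is therefore a path, whose edges correspond to the maximal faces that contain $t$.

By the definition of a shelling, each of these maximal faces except the first is adjacent to an earlier one that also contains $t$. Hence the edges that precede $\{p,q\}$ form a connected subgraph of the link. If this subgraph contained both $p$ and $q$, then edge $\{p,q\}$ would close a cycle, which is impossible in a path.
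\end{proof}

Let $T$ be a triangulation of $\Lambda$ whose maximal faces have pairwise distinct bases. Consider three maximal faces $s$, $s^+$, and $s^-$ of $T$. Say that $s$ \emph{lies between} $s^+$ and $s^-$ when the base of $s$ can be written as $\{g,g',h\}$ in such a way that the bases of $s^+$ and $s^-$ both contain $g$ and $g'$, while $s^+$ is positive at $h$ and $s^-$ is negative at $h$. A non-empty set of maximal faces of $T$ is \emph{blocking} when each of its elements lies between two others.

A blocking set prevents $T$ from being shellable. According to the following lemma, it has the same effect on much larger triangulations.

\begin{lemma}\label{lem.2}
Let $T$ be a triangulation of $\Lambda$ whose maximal faces have pairwise distinct bases, and that admits a blocking set. Let $U$ be a triangulation of a point configuration $\B$. Assume that $\Lambda$ is identified, as a set, with a subset of $\B$, and that some subset $G$ of $\B\setminus\Lambda$ has the two following properties:
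\begin{itemize}
\item[i.] for every maximal face $s$ of $T$, the set $s\cup G$ is a maximal face of $U$,
\item[ii.] for all $h\in H$, the set $(\Lambda\setminus\{p_h^+,p_h^-\})\cup G$ is contained in a facet of $\conv(\B)$.
\end{itemize}
Then $U$ is not shellable.
\end{lemma}
\begin{proof}
Assume that $U$ has a shelling, and order the maximal faces $s$ of $T$ as the sets $s\cup G$ are ordered in this shelling. Let $s$ be the last element of the blocking set. It lies between two other elements $s^+$ and $s^-$ of that set. Write the base of $s$ as $\{g,g',h\}$ accordingly.

By (A), $s^+$ and $s^-$ are joined by a sequence of distinct maximal faces of $T$, whose bases all contain $g$ and $g'$, and in which consecutive terms are adjacent. A ridge shared by two maximal faces is not in the boundary of $\conv(\Lambda)$, so it meets every pair. Since $s^+$ and $s^-$ contain opposite points of the pair with index $h$, some term of the sequence must contain this whole pair. That term has base $\{g,g',h\}$ and is therefore $s$. As $s$ comes after both $s^+$ and $s^-$, the term $r$ of the sequence that comes last in the ordering is not one of its two ends.

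Let $\{g,g',h'\}$ be the base of $r$. The two ridges that $r$ shares with its neighbors in the sequence are distinct. They contain the pairs with indices $g$ and $g'$, and they meet all the other pairs. Hence they are $r\setminus\{p_{h'}^+\}$ and $r\setminus\{p_{h'}^-\}$. It follows that $(r\cup G)\setminus\{p_{h'}^+\}$ and $(r\cup G)\setminus\{p_{h'}^-\}$ are contained in maximal faces of $U$ that precede $r\cup G$. By (ii), this contradicts lemma \ref{lem.1}.
\end{proof}

The triangulations to which lemma \ref{lem.2} will be applied are obtained by replacing each point of $\Lambda$ with several copies. The next lemma describes this operation, which is an iterated simplicial wedge \cite{PB80}, or one-point suspension \cite{DRS10}.

\begin{lemma}\label{lem.3}
Consider two point configurations $\A$ and $\A'$, a surjection $\pi:\A'\rightarrow\A$, and a map $\kappa:\A'\rightarrow(0,+\infty)$. Assume that the affine dependences of $\A'$ are exactly the maps $\kappa\cdot(\lambda\circ\pi)$, where $\lambda$ is an affine dependence of $\A$. If $T$ is a triangulation of $\A$, then the subsets $s$ of $\A'$ such that
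$$
\{a\in\A:\pi^{-1}(a)\subset s\}\in T
$$
form a triangulation $T'$ of $\A'$.
\end{lemma}
\begin{proof}
The family $T'$ is closed under taking subsets. For any $\mu:\A'\rightarrow\R$, define $\bar\mu:\A\rightarrow\R$ by
$$
\bar\mu(a)=\min\{\mu(x)/\kappa(x):x\in\pi^{-1}(a)\}.
$$
The map $\mu$ is non-negative if and only if $\bar\mu$ is. In that case, the support of $\mu$ belongs to $T'$ if and only if the support of $\bar\mu$ belongs to $T$. Moreover, adding $\kappa\cdot(\lambda\circ\pi)$ to $\mu$ adds $\lambda$ to $\bar\mu$. The criterion of proposition \ref{pr.1} therefore holds for $T'$ because it holds for $T$.
\end{proof}

\section{Flips at the corners of a tetrahedron}\label{se.4}

Let $V$ be the affine hull of the canonical basis $(e_1,e_2,e_3,e_4)$ of $\R^4$. From now on, $H$ is the set of the twelve ordered pairs $kl$ of distinct elements of $\{1,2,3,4\}$. Consider the following affine functions on $V$:
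$$
f_{kl}(x)=x_k-3x_l.
$$
The functions $f_{kl}$ and $f_{lk}$ both vanish along the same edge of the tetrahedron with vertices $e_1$ to $e_4$. Identify $V$ with $\R^3$ by letting $x_k=1/4+w_k\cdot y/2$, where
$$
w_1=(1,1,1),\quad w_2=(1,-1,-1),\quad w_3=(-1,1,-1),\quad w_4=(-1,-1,1).
$$
With this identification, $f_{kl}$ becomes $u_{kl}\cdot y-1/2$, where $u_{kl}=(w_k-3w_l)/2$. Up to their signs, the vectors $u_{kl}$ are the twelve vectors
\begin{equation}\label{eq.1}
(1,\pm2,\pm2),\quad(2,\pm1,\pm2),\quad(2,\pm2,\pm1).
\end{equation}
In the remainder of the paper, $\Lambda$ stands for their Lawrence configuration. It has $24$ points and dimension $14$. The sets $C(x)$ are those defined by the functions $f_{kl}$.

Denote by $N_l$ the set of the six elements of $H$ in which $l$ does not appear. These are the indices of the functions that vanish at $e_l$.

\begin{proposition}\label{pr.3}
Any three vectors with distinct indices in $N_l$ are linearly independent.
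\end{proposition}
\begin{proof}
By symmetry, assume that $l=4$, and use $x_1$, $x_2$, and $x_3$ as coordinates on $V$. The functions indexed by $N_4$ are linear forms in these coordinates. Consider a point where three of them vanish. If two of their indices are $ij$ and $ji$, then $x_i=x_j=0$, and the third form forces the remaining coordinate to be zero. Otherwise, each of the three equations relates a different pair of coordinates. Together, they give $x_1=3^mx_1$ for some odd integer $m$, and again all three coordinates are zero.
\end{proof}

The cells $C(e_l)$ are thus maximal cells of the subdivision of proposition \ref{pr.2}, but they are not simplices. They will be triangulated as follows.

\begin{lemma}\label{lem.4}
For each $l$, the cell $C(e_l)$ has a triangulation in which every triple of $N_l$ is the base of exactly one maximal face, and such that for every even permutation $(i,j,k,l)$ of $(1,2,3,4)$ that ends with $l$,
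\begin{itemize}
\item[i.] the maximal face with base $\{ij,jk,kj\}$ is positive at $ji$,
\item[ii.] the maximal face with base $\{jk,kj,ki\}$ is negative at $ij$.
\end{itemize}
\end{lemma}
\begin{proof}
Even permutations of the coordinates permute the functions $f_h$ and act transitively on the points $e_l$. One can therefore assume that $l=4$, in which case $(i,j,k)$ ranges over the cyclic shifts of $(1,2,3)$. The cell $C(e_4)$ consists of the Lawrence configuration $\Lambda_4$ of the vectors indexed by $N_4$, and of one point from each of the six other pairs. These six points are not involved in any affine dependence of $C(e_4)$. It is then enough to triangulate $\Lambda_4$, and to add them to every maximal face.

Shift the six functions indexed by $N_4$ as follows:
$$
\begin{array}{lll}
g_{12}=x_1-3x_2-1, & g_{23}=x_2-3x_3-1, & g_{31}=x_3-3x_1-1,\\
g_{21}=x_2-3x_1+3, & g_{32}=x_3-3x_2+3, & g_{13}=x_1-3x_3+3.
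\end{array}
$$
This family is invariant under the cyclic shifts of $(1,2,3)$. Here are its values at the four vertices whose bases are subsets of $Q=\{12,21,23,32\}$:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cccc|cc}
\mbox{base} & (x_1,x_2,x_3) & g_{12} & g_{21} & g_{23} & g_{32} & g_{31} & g_{13}\\
\hline
\{12,21,23\} & (1,0,-1/3) & 0 & 0 & 0 & 8/3 & -13/3 & 5\\
\{12,21,32\} & (1,0,-3) & 0 & 0 & 8 & 0 & -7 & 13\\
\{12,23,32\} & (4,1,0) & 0 & -8 & 0 & 0 & -13 & 7\\
\{21,23,32\} & (4/3,1,0) & -8/3 & 0 & 0 & 0 & -5 & 13/3
\end{array}
$$
Any four elements of $N_4$ contain a triple that is, up to a cyclic shift, one of the bases in this table. Hence no four of the six functions vanish at the same point, and their arrangement is simple by proposition \ref{pr.3}. Proposition \ref{pr.2} then gives a triangulation of $\Lambda_4$ in which each triple of $N_4$ is the base of exactly one maximal face.

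Let $Z$ be the union of the four pairs with index in $Q$. The only linear dependence among the corresponding vectors is, up to scaling,
$$
3u_{12}+u_{21}-u_{23}-3u_{32}=0.
$$
The resulting affine dependence of $Z$ is positive on
$$
Z^+=\{p_{12}^+,p_{21}^+,p_{23}^-,p_{32}^-\}
$$
and negative on the other four points. According to the table, the maximal faces whose base is contained in $Q$ are the four sets $(Z\setminus\{z\})\cup L$, where $z\in Z^+$ and $L=\{p_{31}^-,p_{13}^+\}$. Each of them is the only maximal face that contains $Z\setminus\{z\}$, because that set determines the base. Hence $Z$ can be flipped as in (C). This flip preserves the bases. Its only effect is to reverse, for each of these four maximal faces, the sign at the element of $Q$ that is not in its base.

The same applies to the two cyclic shifts of $Q$. As the three quadruples have no triple in common, the three flips can be performed one after the other. In the resulting triangulation, the face with base $\{12,23,32\}$ is positive at $21$, since the third row of the table gives $g_{21}=-8$ and this sign has been reversed. The face with base $\{12,21,23\}$ is negative at $31$, by the first row and because $31\not\in Q$. Assertions (i) and (ii) are the cyclic shifts of these two statements.
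\end{proof}

The triangulations of the four corners can be assembled into a triangulation of $\Lambda$. Call a triple $B\subset H$ \emph{independent} when the vectors it indexes are linearly independent, and then denote by $x_B$ the point of $V$ where the three corresponding functions $f_h$ vanish.

\begin{lemma}\label{lem.5}
There is a triangulation $T$ of $\Lambda$ that contains the four triangulations given by lemma \ref{lem.4}, and in which each independent triple $B$ is the base of exactly one maximal face. This maximal face is a subset of $C(x_B)$.
\end{lemma}
\begin{proof}
Add small generic constants to the functions $f_h$, so that their arrangement becomes simple, and let $T_0$ be the triangulation of $\Lambda$ given by proposition \ref{pr.2}. If the constants are small enough, then the functions that do not vanish at $x_B$ keep their signs at the displaced vertex. The maximal face of $T_0$ with base $B$ is therefore a subset of $C(x_B)$. In other words, $T_0$ refines the subdivision whose maximal cells are the sets $C(x)$. Inside each of the four cells $C(e_l)$, replace the maximal faces of $T_0$ by those given by lemma \ref{lem.4}. The resulting simplices cover $\conv(\Lambda)$, and they have the announced bases.

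It remains to check that two of these simplices $s$ and $s'$ intersect properly when $s\subset C(e_l)$ and $s'\subset C(x)$, where $x$ is a vertex other than $e_l$. The two cells meet along the common face spanned by $F=C(e_l)\cap C(x)$. The base of $F$ indexes the functions that vanish at both $e_l$ and $x$. By proposition \ref{pr.3}, there are at most two such functions, and their linear parts are independent. Hence $F$ is affinely independent, and
$$
\conv(s)\cap\conv(s')=\conv(s\cap F)\cap\conv(s'\cap F)=\conv(s\cap s'),
$$
as desired.
\end{proof}

In particular, if $f_h(x_B)$ is non-zero, then its sign is the sign at $h$ of the maximal face with base $B$. Together with the two signs prescribed by lemma \ref{lem.4}, this is all that is needed to find a blocking set.

\begin{theorem}\label{thm.1}
The triangulation $T$ of lemma \ref{lem.5} admits a blocking set.
\end{theorem}
\begin{proof}
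For each even permutation $(i,j,k,l)$ of $(1,2,3,4)$, consider four maximal faces of $T$, with the following bases:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\mbox{face} & \mbox{base }B & x_B\\
\hline
O_{ijkl} & \{ij,ji,jk\} & e_l\\
I_{ijkl} & \{ij,jk,kj\} & e_l\\
W_{ijkl} & \{ij,jk,kl\} & (27e_i+9e_j+3e_k+e_l)/40\\
M_{ijkl} & \{ij,ji,kl\} & (3e_k+e_l)/4
\end{array}
$$
In each case, the point in the last column is the only point of $V$ where the three functions vanish, so these triples are independent. It will be shown that the resulting $48$ faces form a blocking set. More precisely, in each row of the next table, $s$ lies between $s^+$ and $s^-$:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
s & \{g,g'\} & h & s^+ & s^-\\
\hline
O_{ijkl} & \{ij,jk\} & ji & I_{ijkl} & W_{ijkl}\\
I_{ijkl} & \{jk,kj\} & ij & O_{kjli} & O_{jkil}\\
W_{ijkl} & \{ij,kl\} & jk & M_{klij} & M_{ijkl}\\
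M_{ijkl} & \{ij,ji\} & kl & O_{jilk} & O_{ijkl}
\end{array}
$$
The permutations $(k,j,l,i)$, $(j,k,i,l)$, $(k,l,i,j)$, and $(j,i,l,k)$ are all even. The bases of $O_{kjli}$, $O_{jkil}$, $M_{klij}$, and $O_{jilk}$ are respectively
$$
\{kj,jk,jl\},\quad\{jk,kj,ki\},\quad\{kl,lk,ij\},\quad\{ji,ij,il\}.
$$
In every row, the base of $s$ is thus $\{g,g',h\}$, and the bases of $s^+$ and $s^-$ contain $g$ and $g'$. Only the signs at $h$ are left to check.

In the first row, $I_{ijkl}$ is positive at $ji$ by assertion (i) of lemma \ref{lem.4}. The face $W_{ijkl}$ is negative at $ji$ because $f_{ji}$ takes the value $(9-81)/40$ at the corresponding point.

In the second row, $O_{kjli}$ is contained in $C(e_i)$ and $f_{ij}(e_i)=1$, so this face is positive at $ij$. The face $O_{jkil}$ is negative at $ij$ by assertion (ii) of lemma \ref{lem.4}.

In the third row, $M_{klij}$ corresponds to the point $(3e_i+e_j)/4$, where $f_{jk}$ is equal to $1/4$, and $M_{ijkl}$ to the point $(3e_k+e_l)/4$, where it is equal to $-9/4$.

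In the last row, $O_{jilk}$ is contained in $C(e_k)$ and $O_{ijkl}$ in $C(e_l)$. Since $f_{kl}(e_k)=1$ and $f_{kl}(e_l)=-3$, the proof is complete.
\end{proof}

Taking $\B=\Lambda$ and $G=\emptyset$ in lemma \ref{lem.2}, one already finds that $T$ is not shellable.

\section{The $38$-dimensional cube has a non-shellable triangulation}\label{se.5}

The vectors (\ref{eq.1}) are not differences of vertices of the $3$-dimensional cube. Each of them is a sum of two such differences, though, and additional coordinates can be used to tie the two terms together. The following definition makes this precise.

Consider a finite set $S$, partitioned into twelve non-empty subsets $S_h$, $h\in H$, and vectors $v_\alpha$, $\alpha\in S$. The Lawrence configuration of these vectors will be called an \emph{expansion} of $\Lambda$ when there are non-zero numbers $\kappa_\alpha$ with the following property: the linear dependences of the vectors $v_\alpha$ are exactly the families
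$$
(\kappa_\alpha\lambda_h)_{h\in H,\,\alpha\in S_h},
$$
where $(\lambda_h)_{h\in H}$ is a linear dependence of the vectors $u_h$.

The next theorem combines the results of the two previous sections.

\begin{theorem}\label{thm.2}
Let $\B$ be a point configuration that contains an expansion $\Lambda'$ of $\Lambda$. Assume that for each $h\in H$, there are an index $\alpha_h\in S_h$ and an affine function $\varphi_h$, non-negative on $\B$, such that
\begin{itemize}
\item[i.] $\varphi_h$ is equal to $1$ on the pair with index $\alpha_h$ and to $0$ on the rest of $\Lambda'$,
\item[ii.] the points of $\B$ where the twelve functions $\varphi_h$ all vanish span an affine subspace of codimension $12$ in the affine hull of $\B$.
\end{itemize}
Then $\B$ has a non-shellable triangulation.
\end{theorem}
\begin{proof}
Exchanging the two points in some of the pairs of $\Lambda'$ if necessary, one can assume that every $\kappa_\alpha$ is positive. For $\alpha\in S_h$, let $\pi$ send $p_\alpha^+$ to $p_h^+$ and $p_\alpha^-$ to $p_h^-$, and let $\kappa$ take the value $\kappa_\alpha$ on both points. Lemma \ref{lem.3} then turns the triangulation $T$ of lemma \ref{lem.5} into a triangulation $T'$ of $\Lambda'$.

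Identify $p_h^+$ and $p_h^-$ with $p_{\alpha_h}^+$ and $p_{\alpha_h}^-$, and let $G_0$ be the set of the remaining points of $\Lambda'$. If $s$ is a maximal face of $T$, then the fibers of $\pi$ contained in $s\cup G_0$ are those over $s$, and adding any point to $s\cup G_0$ completes one more fiber. Hence $s\cup G_0$ is a maximal face of $T'$.

Let $\B_0$ be the set of the points of $\B$ where all the functions $\varphi_h$ vanish. By (i) and (ii), $\B_0$ and the twelve points $p_{\alpha_h}^+$ together span the affine hull of $\B$. One can therefore pick a subset $G_1$ of $\B_0$, minimal for the inclusion, such that $\Lambda'\cup G_1$ spans that affine hull. The convex hull of $\Lambda'\cup G_1$ is an iterated pyramid over that of $\Lambda'$, and adding $G_1$ to each maximal face of $T'$ gives a triangulation of $\Lambda'\cup G_1$. Using (B), extend it to a triangulation $U$ of $\B$.

Denote $G=G_0\cup G_1$. For every maximal face $s$ of $T$, the set $s\cup G$ is a full-dimensional face of $U$. Moreover, $\varphi_h$ is non-negative and not identically zero on $\B$, and it vanishes on $(\Lambda\setminus\{p_h^+,p_h^-\})\cup G$. That set is then contained in a facet of $\conv(\B)$. By theorem \ref{thm.1} and lemma \ref{lem.2}, $U$ is not shellable.
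\end{proof}

It remains to find an expansion of $\Lambda$ among the vertices of a cube.

\begin{theorem}\label{thm.3}
For every $d\geq38$, the point configuration $\{0,1\}^d$ has a non-shellable triangulation.
\end{theorem}
\begin{proof}
The coordinates of $u_h$ are integers of absolute value at most $2$. Hence $u_h=a_h+b_h$, where $a_h$ and $b_h$ belong to $\{-1,0,1\}^3$. Let $(\varepsilon_h)_{h\in H}$ be the canonical basis of $\R^{12}$, let $S_h$ consist of two indices $\alpha_h$ and $\beta_h$, and denote
$$
v_{\alpha_h}=(a_h,\varepsilon_h)\mbox{ and }v_{\beta_h}=(b_h,-\varepsilon_h).
$$
In a linear dependence of these $24$ vectors, the last twelve coordinates force $v_{\alpha_h}$ and $v_{\beta_h}$ to have the same coefficient $\lambda_h$. The first three coordinates then give $\sum\lambda_hu_h=0$. Conversely, every linear dependence of the vectors $u_h$ arises in this way. The Lawrence configuration $\Lambda'$ of these $24$ vectors is therefore an expansion of $\Lambda$.

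Each of these vectors belongs to $\{-1,0,1\}^{15}$, and is thus the difference of two points of $\{0,1\}^{15}$. For the $24$ points $\delta_\alpha$, take the origin and the canonical basis of $\R^{23}$, the origin being assigned to one of the indices $\beta_h$. This realizes $\Lambda'$ as a subset of $\{0,1\}^{15}\times\{0,1\}^{23}$, and as a subset of $\{0,1\}^d$ after appending zeros.

Let $\varphi_h$ be the coordinate along the basis vector $\delta_{\alpha_h}$. These twelve coordinates are non-negative on $\{0,1\}^d$ and satisfy condition (i) of theorem \ref{thm.2}. The points where they all vanish are the vertices of a $(d-12)$-dimensional face of the cube, so condition (ii) holds as well.
\end{proof}

The same expansion can be placed in a hypersimplex.

\begin{corollary}\label{cor.1}
If $38\leq k\leq n-38$, then the set of the points of $\{0,1\}^n$ with exactly $k$ non-zero coordinates has a non-shellable triangulation.
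\end{corollary}
\begin{proof}
Embed $\{0,1\}^{38}$ into this set by appending to each point $x$ the $38$ coordinates $1-x_i$, then $k-38$ ones, and then $n-k-38$ zeros. This map is affine and injective. Take for $\Lambda'$ the image of the expansion built in the previous proof, and for the functions $\varphi_h$ the same twelve coordinates. As $0<k<n-12$, the points where these coordinates vanish span an affine space of dimension $n-13$, while the whole configuration has dimension $n-1$. The result then follows from theorem \ref{thm.2}.
\end{proof}

A different expansion takes care of products of simplices.

\begin{corollary}\label{cor.2}
If $a\geq2$, $b\geq33$, and $c\geq43$, then $\Delta_a\times\Delta_b\times\Delta_c$ has a non-shellable triangulation.
\end{corollary}
\begin{proof}
Divide each vector $u_h$ by its first coordinate, and then double its last two coordinates. By (\ref{eq.1}), this results in twelve vectors $(1,\gamma_h)$, where $\gamma_h$ ranges over
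$$
(\pm4,\pm4),\quad(\pm1,\pm2),\quad(\pm2,\pm1).
$$
The linear dependences of the vectors $(1,\gamma_h)$ are those of the vectors $u_h$, with the coefficient of index $h$ multiplied by the first coordinate of $u_h$.

Realize $\Delta_2$ as $\{(0,0),(1,0),(0,1)\}$. The differences of two distinct points of $\Delta_2$ are $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,-1)$. Each $\gamma_h$ is a sum of $r_h$ such differences, where
$$
r_h=\left\{
\begin{array}{ll}
8 & \mbox{if $\gamma_h=\pm(4,4)$,}\\
4 & \mbox{if $\gamma_h=\pm(4,-4)$,}\\
3 & \mbox{if $\gamma_h=\pm(1,2)$ or $\gamma_h=\pm(2,1)$,}\\
2 & \mbox{if $\gamma_h=\pm(1,-2)$ or $\gamma_h=\pm(2,-1)$.}
\end{array}
\right.
$$
The twelve numbers $r_h$ sum to $44$. Pick two points of $\Delta_{33}$, and join the first to the second by twelve directed paths with disjoint interiors, the path with index $h$ having $r_h$ arcs. These paths have $44-12=32$ inner vertices in total, so they fit in $\Delta_{33}$. Let $S_h$ be the set of the arcs of the path with index $h$, and assign to these arcs the $r_h$ terms of the sum that gives $\gamma_h$. If $\alpha$ is an arc from $z$ to $z'$ and is assigned the term $\theta$, denote
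$$
v_\alpha=(\theta,z'-z).
$$
This vector is the difference of two points of $\Delta_2\times\Delta_{33}$.

Since $\Delta_{33}$ is affinely independent, a linear combination of the vectors $v_\alpha$ vanishes if and only if its coefficients take a constant value $\nu_h$ along each path, with $\sum\nu_h=0$ and $\sum\nu_h\gamma_h=0$. These are the linear dependences of the vectors $(1,\gamma_h)$. The Lawrence configuration of the $44$ vectors $v_\alpha$ is therefore an expansion of $\Lambda$, and it is contained in $\Delta_2\times\Delta_{33}\times\Delta_{43}$, hence in $\Delta_a\times\Delta_b\times\Delta_c$.

Choose any $\alpha_h$ in $S_h$, and let $\varphi_h$ be the barycentric coordinate of the third factor that corresponds to $\delta_{\alpha_h}$. These functions are non-negative, they satisfy condition (i) of theorem \ref{thm.2}, and they vanish together on a copy of $\Delta_a\times\Delta_b\times\Delta_{c-12}$. Theorem \ref{thm.2} thus applies.
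\end{proof}

\section{Discussion}

The triangulations obtained here fail to be shellable for a reason that is confined to a small part of the cube. The extension made at the end of the proof of theorem \ref{thm.2} is arbitrary, and every triangulation of $\{0,1\}^d$ that contains the simplices $s\cup G$ is non-shellable. Their number does not depend on $d$.

The smallest dimension in which the cube has a non-shellable triangulation lies between $4$ and $38$. There is no reason to expect the upper bound to be sharp. The obstruction is already present in dimension $14$, and the other $24$ dimensions only serve to write the vectors (\ref{eq.1}) with coordinates in $\{-1,0,1\}$. A blocking set built from $n$ vectors of $\{-1,0,1\}^3$ would give a non-shellable triangulation of $\{0,1\}^{n+3}$ by the same argument.

Two other cases are left open by the construction. The first is that of the products $\Delta_1\times\Delta_b\times\Delta_c$, since the proof of corollary \ref{cor.2} needs two dimensions in the first factor. The second is that of the triangulations of $\{0,1\}^d$ with $d!$ maximal faces, that is, the unimodular ones. It is natural to ask whether \emph{every unimodular triangulation of the cube is shellable}.

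\end{document}
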